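\documentclass[12pt,a4paper]{article}

\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\E}{{\sf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}

\title{An Optimal Multiparty Quantum Dice Rolling Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Kitaev's bound, in every quantum protocol in which $k$ players roll a fair $N$-sided die, some $k-1$ of them can force a given outcome with probability at least $N^{-1/k}$.
Aharon and Silman matched this bound for $k=2m$ and $N=n^m$ \cite{AS}, and left open the other cases, which include the fair coin for every $k\ge3$.
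We show that the bound is tight for all $k$ and $N$.
More generally, for every outcome distribution, Kitaev's product inequalities are the only constraints on the probabilities of forcing the outcomes on the individual players.
With $g$ honest players, our protocol has cheating probability $N^{-g/k}+\eps$, which is optimal whenever $g$ divides $k$.
In these cases the optimal bias of a coin, previously known as $\frac12-\Theta(g/k)$, is exactly $2^{-g/k}-\frac12$.
We also show that the formula $N^{-g/k}$ can fail if $g$ does not divide $k$.
\end{abstract}

\section{Introduction}

In coin flipping \cite{Blum}, distrustful players want to agree on a random bit.
Kitaev \cite{Kitaev} proved that in every two-player quantum protocol, one player can force a given outcome with probability at least $1/\sqrt2$.
Mochon \cite{Mochon} showed that the bias can be arbitrarily small in \emph{weak} coin flipping, where the two players have known and opposite preferences.
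Chailloux and Kerenidis \cite{CK} used this to match Kitaev's bound, and H\"anggi and Wullschleger \cite{HW} found all achievable cheating probabilities for two players and two outcomes.

Less was known for more players.
Ambainis, Buhrman, Dodis and R\"ohrig \cite{ABDR} extended Kitaev's bound to $k$ players. With $g$ honest players, they determined the optimal cheating probability of a coin as $1-\Theta(g/k)$.
The weak version, leader election, can be solved with arbitrarily small bias \cite{AS,Ganz}.
For the strong version with $N$ outcomes, called dice rolling, Aharon and Silman \cite{AS} matched the lower bound $N^{-1/k}$ when $k=2m$ and $N=n^m$.
For $k=N=3$, they reached about $0.69363$ against the lower bound $3^{-1/3}\approx0.69336$.
Their paper ends with the question of whether the bound can be matched for every number of players and outcomes.

We answer this question in the affirmative.
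Theorem~\ref{thm:main} characterizes the achievable cheating probabilities against a single honest player, for any number of players and any outcome distribution.
Corollary~\ref{cor:threshold} gives the exact optimum for $g$ honest players whenever $g$ divides $k$, and the leading constant $\ln 2$ in the estimate of \cite{ABDR}.
As in \cite{CK}, the protocol is classical apart from a sequence of two-player weak coin flips.

\subsection{The setup and two known results}\label{sec:setup}

There is a set $[k]=\{1,\dots,k\}$ of players and a set $X$ of $N\ge2$ outcomes.
As in \cite{ABDR}, the players have pairwise quantum channels and a classical broadcast channel.
They share no randomness or entanglement at the start.

A protocol is a fixed finite sequence of moves.
In a move, a designated player applies a quantum operation to his finite-dimensional registers. Then he either sends a register to a designated player or broadcasts a classical message.
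(A schedule that depends on earlier broadcasts can be made fixed by adding dummy messages, which honest players ignore.)
At the end, each player outputs an element of $X$ or aborts.

\begin{Def}
Let $P$ be a distribution on $X$. In a {\bf protocol for $P$}, if everybody is honest, then all players output the same outcome, and it has distribution $P$.
For a nonempty $H\subseteq[k]$, the {\bf cheating probability} $p_H(x)$ is the supremum, over all joint strategies of the players outside $H$, of the probability that all members of $H$, playing honestly, output $x$. We write $p_i=p_{\{i\}}$.
\end{Def}

The cheaters are computationally unbounded, but they have no access to the registers of the honest players or to messages between two honest players.
In all of our protocols, the output is a function of the broadcasts, so the honest players always agree.

The first result we need is the lower bound. Appendix~\ref{app:kitaev} gives its proof in our model.

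\begin{Theorem}[\cite{Kitaev,ABDR}]\label{thm:kitaev}
In every protocol for $P$, if $H_1,\dots,H_r$ are pairwise disjoint nonempty sets of players, then $\prod_{j=1}^r p_{H_j}(x)\ge P(x)$ for every $x\in X$.
\end{Theorem}

The second is the existence of weak coin flips with arbitrary odds.
The case $z=1/2$ is due to Mochon \cite{Mochon} (see also \cite{ACGKM}). The extension to every $z$ is in \cite{CK} and \cite[Section~4.1]{HW}.

\begin{Theorem}[{\bf weak coin flip}]\label{thm:weak}
For every $z\in[0,1]$ and $\delta>0$, there is a quantum protocol for two players $A$ and $B$, at the end of which each of them names a winner, with the following properties.
\begin{itemize}
\item If both are honest, then they name the same winner, who is $A$ with probability exactly $z$.
\item An honest $B$ names $A$ with probability at most $z+\delta$, whatever $A$ does.
\item An honest $A$ names $B$ with probability at most $1-z+\delta$, whatever $B$ does.
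\end{itemize}
\end{Theorem}

Here a player who would abort names himself.
A cheater can always lose on purpose, so a weak flip protects each player in one direction only.

\section{A fair coin on a ladder}\label{sec:ladder}

We begin with the fair coin, where the protocol has a simple form.
In this section we treat the weak flips as perfect. The full proof is in Section~\ref{sec:general}.

\subsection{The example}

\begin{Example}\label{ex:ladder}
Let $r_m=2^{-1+m/k}$ for $m=0,\dots,k$. The players keep a public number $\pi$, which is the probability of outcome $0$ if everybody is honest from now on. They also keep two counters $m_0,m_1$. Initially, $\pi=1/2$ and $m_0=m_1=0$.

In each step, either $\pi$ moves up to $r_{m_0+1}$ and $m_0$ increases by one, or $\pi$ moves down to $1-r_{m_1+1}$ and $m_1$ increases by one. The odds are chosen to preserve the expectation of $\pi$.
Player $m_0+1$ guards against the upward move, and player $m_1+1$ guards against the downward move.
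The two guards make a weak flip, and the move guarded by the loser is made.
If the two guards are the same player, then he tosses the coin alone.
The output is $b$ as soon as $m_b=k$.
\end{Example}

The table shows the protocol for $k=3$, with rounded values. The states with $m_0<m_1$ are symmetric to these.

\begin{center}
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c|c|c}
$(m_0,m_1)$ & $\pi$ & guards & next $\pi$ (up, down) & probability of up\\
\hline\hline
$(0,0)$ & $0.500$ & $1,\ 1$ & $0.630,\ 0.370$ & $0.500$\\
$(1,0)$ & $0.630$ & $2,\ 1$ & $0.794,\ 0.370$ & $0.614$\\
$(2,0)$ & $0.794$ & $3,\ 1$ & $1,\ 0.370$ & $0.673$\\
$(1,1)$ & $0.630$ or $0.370$ & $2,\ 2$ & $0.794,\ 0.206$ & $0.721$ or $0.279$\\
$(2,1)$ & $0.794$ or $0.370$ & $3,\ 2$ & $1,\ 0.206$ & $0.740$ or $0.206$\\
$(2,2)$ & $0.794$ or $0.206$ & $3,\ 3$ & $1,\ 0$ & $0.794$ or $0.206$
\end{tabular}}
\end{center}

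\subsection{Why the ladder works}

Suppose that player $i$ is honest and the cheaters want outcome $0$.
Then $\pi$ has to climb every rung of the ladder $r_0<r_1<\dots<r_k=1$.
Player $i$ starts guarding against upward moves when $\pi$ first equals $r_{i-1}$, and he stays on guard until it reaches $r_i$.
During this period, the cheaters cannot increase the expectation of $\pi$.
So they reach $r_i$ with probability at most $r_{i-1}/r_i=2^{-1/k}$.
Different players guard in disjoint periods, so with $g$ honest players these factors multiply to $2^{-g/k}$.
The same holds for outcome $1$.

One-sided protection is enough because every step has two guards with opposite concerns.
They are opposite because of the roles that the protocol assigns, so we never need to know which outcome the cheaters prefer.

\section{Any number of outcomes and any guarantees}\label{sec:general}

\subsection{Tables}

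A {\bf table} is a matrix $A=(a_{i,x})\in[0,1]^{[k]\times X}$ whose column products
\[
P_A(x)=\prod_{i=1}^k a_{i,x}
\]
sum to $1$.
An entry is {\bf fractional} if it lies strictly between $0$ and $1$.
A table is {\bf final} if $P_A(x)=1$ for some $x$. In that case, every entry in column $x$ is $1$.

The entry $a_{i,x}$ will be the guarantee of player $i$ against outcome $x$, and $P_A$ will be the distribution of the outcome under honest play.
Thus Kitaev's inequalities hold with equality in every table. The protocol passes from table to table until it reaches a final one.

Two ideas in the construction come from elsewhere.
Moving two fractional coordinates in opposite directions until one becomes integral is the step of pivotal sampling and dependent rounding \cite{DT,Srinivasan}.
We also charge each change in the probability of an outcome to a single player. His account then behaves as a martingale whatever the others do, and the individual guarantees together exhaust the total. This is a multiplicative form of the guaranteed-payoff argument of Cs\'oka \cite{Csoka} for dynamic mechanisms with transfers.

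\subsection{The protocol}\label{sec:protocol}

The parameters are an initial table $A_0$ and an error $\delta>0$.
While the current table $A$ is not final, the players make the following step.

\begin{enumerate}
\item By a fixed public rule, choose outcomes $x\ne y$ with $P_A(x),P_A(y)\in(0,1)$, and players $i,j$ such that $a_{i,x}$ and $a_{j,y}$ are fractional. We allow $i=j$. Such a choice exists because $P_A$ is not a point mass.

\item Compute the positive numbers
\begin{align*}
\alpha&=\prod_{l\ne i}a_{l,x}, & s^+&=\min\big(\alpha(1-a_{i,x}),\ \beta a_{j,y}\big),\\
\beta&=\prod_{l\ne j}a_{l,y}, & s^-&=\min\big(\alpha a_{i,x},\ \beta(1-a_{j,y})\big),
\end{align*}
and let $z=s^-/(s^++s^-)$.
Define $A^+$ and $A^-$ by changing only two entries of $A$:
\[
a^{\pm}_{i,x}=a_{i,x}\pm\frac{s^{\pm}}{\alpha},\qquad
a^{\pm}_{j,y}=a_{j,y}\mp\frac{s^{\pm}}{\beta}.
\]

\item If $i\ne j$, then $i$ and $j$ make a weak flip with error $\delta$, on fresh registers, in which $j$ wins with probability $z$. Each of them broadcasts the winner he names. The next table is $A^+$ if both name $j$, and $A^-$ if both name $i$. Otherwise, everybody aborts.

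If $i=j$, then this player broadcasts $+$ with probability $z$ and $-$ with probability $1-z$, and the next table is $A^+$ or $A^-$ accordingly. After any other message, everybody aborts.
\end{enumerate}

When the table is final, everybody outputs the outcome $x$ with $P_A(x)=1$.

In each weak flip, the entry of the winner decreases and the entry of the loser increases.
Example~\ref{ex:ladder} is the case where $N=2$, all initial entries are $2^{-1/k}$, and we always choose the first fractional entry of each column.

\subsection{The theorem and its proof}

\begin{Lemma}\label{lem:honest}
The protocol makes at most $kN-1$ steps, and it is a protocol for $P_{A_0}$.
\end{Lemma}

\begin{proof}
By the choice of $s^\pm$, the entries of $A^\pm$ lie in $[0,1]$.
The product of column $x$ changes by $\pm s^\pm$ and the product of column $y$ changes by $\mp s^\pm$. So $A^+$ and $A^-$ are tables.
In each of them, at least one of the two changed entries is $0$ or $1$.
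Hence every step decreases the number of fractional entries. A step needs two such entries, so there are at most $kN-1$ steps.

Since $zs^+=(1-z)s^-$, we have
\begin{equation}\label{eq:mean}
zA^++(1-z)A^-=A.
\end{equation}
At most one entry changes in each column, so $zP_{A^+}+(1-z)P_{A^-}=P_A$ as well.
If everybody is honest, then nobody aborts, and $A^+$ is chosen with probability exactly $z$.
Thus $P_A(w)$ is a martingale for every $w\in X$. Its last value is the indicator of the output being $w$, so the output is $w$ with probability $P_{A_0}(w)$.
\end{proof}

\begin{Lemma}\label{lem:secure}
For every nonempty $H\subseteq[k]$ and every $w\in X$,
\[
p_H(w)\le\prod_{l\in H}(A_0)_{l,w}+kN\delta .
\]
\end{Lemma}

\begin{proof}
Fix a strategy of the players outside $H$, and let $\Phi(A)=\prod_{l\in H}a_{l,w}$.
Let $\Phi_t$ be the value of $\Phi$ at the table after $t$ steps. We set $\Phi_t=0$ after an abort, and we keep it constant after a final table is reached.
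Let $\mathcal F_t$ denote the broadcasts of the first $t$ steps. They determine the current table. We claim that
\begin{equation}\label{eq:super}
\E(\Phi_{t+1}\mid\mathcal F_t)\le\Phi_t+\delta .
\end{equation}

This is clear if the protocol has ended. Otherwise, consider the next step, from a table $A$.
If neither of the two chosen entries is a factor of $\Phi$, then $\Phi_{t+1}\le\Phi_t$.
Since $x\ne y$, the two entries cannot both be factors of $\Phi$.

Suppose that $a_{i,x}$ is a factor, that is, $w=x$ and $i\in H$.
Then $0\le\Phi(A^-)\le\Phi(A^+)\le1$, and \eqref{eq:mean} gives $z\Phi(A^+)+(1-z)\Phi(A^-)=\Phi(A)$.
If $i=j$, then the honest player $i$ chooses $A^+$ with probability $z$.
If $i\ne j$, then $A^+$ is chosen only if $i$ names $j$ as the winner.
Conditional on $\mathcal F_t$, the registers that $i$ uses in this flip are uncorrelated with everything else.
So all the other players together, starting from their conditional state, form one strategy against $i$ in a single weak flip.
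By Theorem~\ref{thm:weak}, $i$ names $j$ with conditional probability at most $z+\delta$.
Whenever $A^+$ is not chosen, $\Phi_{t+1}$ is $\Phi(A^-)$ or $0$. Therefore,
\[
\E(\Phi_{t+1}\mid\mathcal F_t)\le\Phi(A^-)+(z+\delta)\big(\Phi(A^+)-\Phi(A^-)\big)\le\Phi(A)+\delta .
\]
The case $w=y$, $j\in H$ is the same, after exchanging $i$ with $j$, $A^+$ with $A^-$, and $z$ with $1-z$. This proves \eqref{eq:super}.

If the output is $w$, then column $w$ of the final table consists of ones, so $\Phi_{kN}=1$.
As $\Phi_{kN}\ge0$, the probability of this output is at most $\E(\Phi_{kN})\le\Phi_0+kN\delta$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $P$ be a distribution on $X$, and let $c_{i,x}\in[0,1]$ for $i\in[k]$ and $x\in X$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\prod_{i=1}^k c_{i,x}\ge P(x)$ for every $x\in X$.
\item[(b)] For every $\eps>0$, there is a protocol for $P$ with $p_i(x)\le c_{i,x}+\eps$ for all $i$ and $x$.
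\item[(c)] For every $\eps>0$, there is a protocol for $P$ with $p_H(x)\le\prod_{i\in H}c_{i,x}+\eps$ for all nonempty $H\subseteq[k]$ and all $x$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (c) implies (b). Theorem~\ref{thm:kitaev}, applied to the singletons with $\eps\to0$, shows that (b) implies (a).
Assume (a). For each $x$, decrease $c_{1,x}$ until the product of column $x$ equals $P(x)$.
This gives a table $A_0$ with $P_{A_0}=P$ whose entries are at most the $c_{i,x}$.
Lemmas~\ref{lem:honest} and~\ref{lem:secure} with $\delta=\eps/(kN)$ give (c).
\end{proof}

\begin{Note}
If honest players are allowed to abort with some probability, then we can treat this as an extra outcome whose column consists of ones. So Theorem~\ref{thm:main} extends the quantum characterization of \cite{HW} to any number of players and outcomes.
Weak coin flipping is the special case $c_{1,0}=c_{2,1}=1/2$, $c_{1,1}=c_{2,0}=1$, so the theorem is at least as strong as Mochon's result, on which it relies.
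\end{Note}

\begin{Note}
The weak flips run one after another, and we use only their stand-alone security. This matters because weak coin flipping is not composable in general \cite{WHBT}.
A coin takes at most $2k-1$ weak flips. We have not tried to minimize the number of messages.
\end{Note}

\section{Several honest players}\label{sec:threshold}

For the uniform distribution on $N$ outcomes, let
\[
p^*(k,g,N)=\inf_{\text{protocols}}\ \max_{|H|=g,\ x\in X}\ p_H(x).
\]
Cheaters can imitate honest players, so requiring $|H|\ge g$ would give the same value.

\subsection{The optimal cheating probability}

\begin{Corollary}\label{cor:threshold}
For all $1\le g\le k$ and $N\ge2$,
\[
N^{-1/\lfloor k/g\rfloor}\le p^*(k,g,N)\le N^{-g/k}.
\]
In particular, $p^*(k,1,N)=N^{-1/k}$ for all $k$ and $N$, and $p^*(k,g,N)=N^{-g/k}$ whenever $g$ divides $k$. For the coin,
\[
p^*(k,g,2)=1-\ln 2\cdot\frac gk+O\Big(\frac{g^2}{k^2}\Big).
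\]
\end{Corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:kitaev} for $\lfloor k/g\rfloor$ disjoint sets of size $g$.
The upper bound is Theorem~\ref{thm:main}(c) with $c_{i,x}=N^{-1/k}$.
The last statement follows because $0\le1/\lfloor k/g\rfloor-g/k\le2g^2/k^2$.
\end{proof}

The protocol does not depend on $g$.
It is also best possible for \emph{every} set $H$, among the protocols that are optimal against $k-1$ cheaters.
Indeed, suppose that $p_i(x)\le N^{-1/k}+\eps$ for all $i$. Applying Theorem~\ref{thm:kitaev} to $H$ and the singletons outside $H$, we get
\[
p_H(x)\ge N^{-1}\big(N^{-1/k}+\eps\big)^{-(k-|H|)},
\]
which tends to $N^{-|H|/k}$ as $\eps\to0$.

\subsection{When $g$ does not divide $k$}

For $g>k/2$, secret sharing gives $p^*(k,g,N)=1/N$. This is well known (see, e.g., \cite{RB}), and it also follows from Lemma~\ref{lem:sharing} below.
One might guess that $N^{-g/k}$ is the answer for every $g\le k/2$. This is false, even for the smallest pair $(k,g)$ in that range with $g$ not dividing $k$.

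\begin{Theorem}\label{thm:five}
For $N=3^{20}$, we have $p^*(5,2,N)\le N^{-9/20}<N^{-2/5}$.
\end{Theorem}

The proof is in Appendix~\ref{app:five}.
So the divisibility condition in Corollary~\ref{cor:threshold} cannot simply be dropped.
We do not determine $p^*(k,g,N)$ when $g\le k/2$ and $g$ does not divide $k$.
For example, for a coin with two honest players out of five, we only know that it lies between $2^{-1/2}$ and $2^{-2/5}$.

\newpage
\begin{center}
{\huge Appendix}
\end{center}
\appendix

\section{Two honest players out of five}\label{app:five}

The protocol in this appendix is classical.
Each player commits to parts of his contribution in a carefully chosen order, by sharing them additively among sets of players, as in \cite{BL}.

\subsection{Committing in stages}

\begin{Lemma}\label{lem:sharing}
Let $V$ and $G$ be finite abelian groups, let $H_1,\dots,H_M$ be nonempty sets of players, and let $\rho_1,\dots,\rho_M\colon V\to G$ be homomorphisms.
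Suppose that for a uniformly random $R\in V$ and every $s$, the value $\rho_s(R)$ is uniform on $G$ and independent of the tuple
\[
\big(\rho_r(R) : r<s,\ H_r\cap H_s=\emptyset\big).
\]
Then there is a protocol for the uniform distribution on $V$ with $p_{H_s}(x)\le1/|G|$ for all $s$ and $x$.
\end{Lemma}

\begin{proof}
Each player $j$ picks a uniformly random $R_j\in V$.
In stage $s=1,\dots,M$, each player $j$ writes $\rho_s(R_j)$ as a uniformly random sum of $|H_s|$ shares, and he privately sends one share to each member of $H_s$.
Shares are measured on arrival, and an invalid share counts as $0$.

After the last stage, each player $j$ broadcasts $R_j$.
For each $s$, each member of $H_s$ broadcasts the sum of the shares he received in stage $s$, including his own. Let $T_s$ be the sum of these broadcasts.
The players output $R=\sum_jR_j$ if all broadcasts are valid and $T_s=\rho_s(R)$ for every $s$. Otherwise they abort.
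If everybody is honest, then the output is uniform.

Now let $H=H_s$ be the honest set. Then
\[
T_s=D+\sum_{j\in H}\rho_s(R_j),
\]
where $D$ is the sum of the shares that the cheaters send to $H$ in stage $s$.
Consider what the cheaters have received from an honest player $j$ by the end of that stage.
\begin{itemize}
\item In a stage $r\le s$ with $H_r\cap H\ne\emptyset$, they miss at least one share. The shares they see are uniform and independent of $R_j$ and of the other stages.
\item In a stage $r<s$ with $H_r\cap H=\emptyset$, they see a function of $\rho_r(R_j)$ and fresh randomness.
\end{itemize}
These messages are classical, and they do not depend on anything that $j$ has received.
By the hypothesis and the independence of the $R_j$, the values $\rho_s(R_j)$ for $j\in H$ are independent, uniform, and jointly independent of all these messages. Hence they are independent of $D$.
So $T_s$ is uniform on $G$.
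The output $x$ requires $T_s=\rho_s(x)$, which has probability $1/|G|$.
\end{proof}

If $g>k/2$, then any two sets of size $g$ intersect. Taking all such sets, with $V=G=\Z_N$ and every $\rho_s$ the identity, we get $p^*(k,g,N)=1/N$.

\subsection{Proof of Theorem \ref{thm:five}}

Let $V=\Z_3^2$ with coordinates $(u,v)$, and let $G=\Z_3$.
Any two of the linear forms $u$, $v$, $u+v$, $u-v$ are linearly independent.
We use nine of the ten pairs of players, in the following order.

\begin{center}
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c||c|c|c|c}
$s$ & $H_s$ & $\rho_s$ & earlier pairs disjoint from $H_s$ & their form\\
\hline\hline
1 & $\{2,3\}$ & $u$ & none & \\
2 & $\{1,5\}$ & $v$ & $\{2,3\}$ & $u$\\
3 & $\{2,4\}$ & $u-v$ & $\{1,5\}$ & $v$\\
4 & $\{3,5\}$ & $u$ & $\{2,4\}$ & $u-v$\\
5 & $\{1,4\}$ & $u+v$ & $\{2,3\},\ \{3,5\}$ & $u$\\
6 & $\{1,3\}$ & $u+v$ & $\{2,4\}$ & $u-v$\\
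7 & $\{2,5\}$ & $v$ & $\{1,4\},\ \{1,3\}$ & $u+v$\\
8 & $\{3,4\}$ & $u$ & $\{1,5\},\ \{2,5\}$ & $v$\\
9 & $\{1,2\}$ & $v$ & $\{3,5\},\ \{3,4\}$ & $u$
\end{tabular}}
\end{center}

In every row, the earlier disjoint pairs all use the same form, and it differs from $\rho_s$.
(This is a directed local coloring in the sense of \cite{KPS}. Such colorings were turned into linear codes for index coding in \cite{SDL}.)
So Lemma~\ref{lem:sharing} gives a protocol with $9$ outcomes in which every pair except $\{4,5\}$ has cheating probability at most $1/3$.

Run ten copies of this protocol one after another, with fresh randomness. Relabel the players so that each pair is the exceptional one in exactly one copy.
Output the tuple of the ten results, or abort if any copy aborts. There are $N=9^{10}=3^{20}$ equally likely outcomes.

Fix an honest pair and a target outcome.
In nine of the copies, the cheaters obtain the required result with probability at most $1/3$, conditional on the earlier copies.
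So they succeed with probability at most $3^{-9}=N^{-9/20}$. \qed

\section{Proof of Theorem \ref{thm:kitaev}}\label{app:kitaev}

This is the argument of \cite{Kitaev,ABDR}, written for our model.

\paragraph{Reduction to single players.}
Merge each $H_j$ into one player, and merge the remaining players, if any, into one more.
A merged player \emph{accepts} if all his members output $x$.
Replace each broadcast by sending its value to every other merged player, who measures it on arrival.
Under honest play, everybody accepts with probability $P(x)$.

An attack against one merged player can be carried out in the original protocol: the cheaters measure and broadcast whatever they would have sent in place of a broadcast.
Let $q_i\le1$ be the supremum of the probability that the others make merged player $i$ accept. It is enough to prove that $\prod_iq_i\ge P(x)$.

We purify the protocol, with all extra registers staying at their owners.
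Then player $i$ starts in a pure state $\rho_{i,0}$. Each move $t=1,\dots,T$ is either a local unitary or the handover of a register. At the end, player $i$ accepts according to a projector $\Pi_i$.

\paragraph{The best attack on one player.}
Fix $i$. We define a function $v_t$ on the states of the registers that $i$ holds after move $t$, and a convex set $\mathcal Z_t$ of positive semidefinite operators on these registers.
Let $v_T(\rho)=\tr(\Pi_i\rho)$ and $\mathcal Z_T=\{\Pi_i\}$, and go backwards as follows.
\begin{itemize}
\item If $i$ applies $U$ in move $t$, then $v_{t-1}(\rho)=v_t(U\rho U^\dagger)$ and $\mathcal Z_{t-1}=U^\dagger\mathcal Z_tU$.
\item If $i$ sends a register $M$, then $v_{t-1}(\rho)=v_t(\tr_M\rho)$ and $\mathcal Z_{t-1}=\mathcal Z_t\otimes I_M$.
\item If $i$ receives a register $M$, then
\begin{align*}
v_{t-1}(\rho)&=\max\{v_t(\sigma):\sigma\succeq0,\ \tr_M\sigma=\rho\},\\
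\mathcal Z_{t-1}&=\{Z: Z\otimes I_M\succeq Z'\text{ for some }Z'\in\mathcal Z_t\}.
\end{align*}
\item If $i$ is not involved, then nothing changes.
\end{itemize}
The cheaters can keep a purification of the registers of $i$ throughout. By Uhlmann's theorem, they can then produce any extension $\sigma$ in the third case. Hence $v_0(\rho_{i,0})\le q_i$.

By backward induction, $v_t(\rho)=\inf_{Z\in\mathcal Z_t}\tr(Z\rho)$.
Only the third case needs an argument.
The extensions $\sigma$ form a compact convex set, so the maximum is attained, and the minimax theorem lets us exchange it with the infimum over $Z'\in\mathcal Z_t$. Then semidefinite duality gives
\[
\max\{\tr(Z'\sigma):\sigma\succeq0,\ \tr_M\sigma=\rho\}=\inf\{\tr(Z\rho):Z\otimes I_M\succeq Z'\},
\]
since the right-hand program is strictly feasible.

\paragraph{Combining the players.}
Let $\eta>0$. For each $i$, choose $Z_{i,0}$ in his set $\mathcal Z_0$ with $\tr(Z_{i,0}\rho_{i,0})\le q_i+\eta$.
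Then choose $Z_{i,1},\dots,Z_{i,T}=\Pi_i$ in turn, each witnessing that the previous one belongs to its set.
Let $\psi_t$ be the state of the honest run after move $t$, and let
\[
F_t=\Big\langle\psi_t\,\Big|\,\bigotimes_iZ_{i,t}\,\Big|\,\psi_t\Big\rangle .
\]
A local unitary leaves $F_t$ unchanged.
If move $t$ hands a register $M$ from $i$ to $j$, then $\psi_t=\psi_{t-1}$ and
\[
Z_{i,t-1}\otimes Z_{j,t-1}=Z_{i,t}\otimes I_M\otimes Z_{j,t-1}\succeq Z_{i,t}\otimes Z_{j,t}.
\]
All other factors are unchanged and positive semidefinite, so $F_{t-1}\ge F_t$.
Therefore $\prod_i(q_i+\eta)\ge F_0\ge F_T=P(x)$, and we let $\eta\to0$. \qed

\end{document}
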